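\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ti}{\tilde}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Spectral asymptotics via Liouville's theorem]{Spectral asymptotics for canonical systems\\ via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eckhardt, Kostenko and Teschl that the Weyl function of a $2\times2$ first order system has a nontangential limit at infinity precisely when the averages of its Hamiltonian converge at the left endpoint. One application of Liouville's theorem replaces de Branges' inverse spectral theorem. An extension of the argument yields their characterization of regularly varying asymptotics.
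\end{abstract}

\maketitle

\section{Introduction}

The Weyl--Titchmarsh function $m$ of a one-dimensional spectral problem depends on the coefficients on the whole interval, but its leading behavior at high energies is governed by the left endpoint alone. For Schr\"odinger operators this goes back to V.\ A.\ Marchenko \cite{mar}. I.\ S.\ Kac \cite{kac} treated strings with a power-like mass distribution, and Y.\ Kasahara \cite{kas} and C.\ Bennewitz \cite{ben89} showed that, conversely, the asymptotics of $m$ determine those of the mass. For first order systems
\be\label{eq:sys}
JY'+QY=zHY,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\ee
W.\ N.\ Everitt, D.\ B.\ Hinton and J.\ K.\ Shaw \cite{ehs} found a sufficient condition for $m$ to have a limit at infinity and asked for a characterization. After partial results by H.\ Winkler \cite{wi}, the answer was given by J.\ Eckhardt, A.\ Kostenko and G.\ Teschl \cite[Theorem~3.1, Corollary~3.2 and Theorem~3.14]{ekt}: one has $m(z)\to\zeta_0$ nontangentially if and only if
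\be\label{eq:intro}
\frac{\int_0^xH(t)\,dt}{\int_0^x\tr H(t)\,dt}\to\frac{1}{1+|\zeta_0|^2}\begin{pmatrix}|\zeta_0|^2&-\re\zeta_0\\-\re\zeta_0&1\end{pmatrix},\qquad x\to0.
\ee

The proof in \cite{ekt} combines Kasahara's rescaling with the fact that $H\mapsto m$ is a homeomorphism for trace normed canonical systems. Continuity of this map is elementary. Continuity of its inverse, however, is deduced from L.\ de Branges' uniqueness theorem, which rests on his ordering theorem for Hilbert spaces of entire functions \cite{dB,rem,rom}. The later treatments and extensions known to us \cite{els,lpw2,pw} depend on the same theorem. There are also direct estimates for $m$ \cite{hrs,lpw1}, but they hold only up to constant factors and do not identify a nonreal limit.

The aim of this note is to prove the equivalence using only the theorems of Montel and Liouville. We take the solution with initial value $(1,\zeta_0)^\top$ and view the ratio of its components as a function of the rescaled spectral parameter. In the lower half-plane this ratio automatically has nonnegative imaginary part. In the upper half-plane the same holds in the limit, because $\zeta_0$ is close to $m$. So the limiting ratio is constant, and the vanishing of its derivative at zero is exactly \eqref{eq:intro}. Real and nonreal limits are handled together, and neither a gauge transformation nor a trace normalization is needed.

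Several ingredients are borrowed. The rescaling comes from \cite{kas,ekt}, and our proof that \eqref{eq:intro} is sufficient is the usual continuity argument, written out in full. Gluing functions from the two half-planes is familiar from the theory of reflectionless operators (see \cite[Chapter~7]{rem}, \cite{rz}). In the regularly varying case we also show that a quotient of two transfer matrices is constant, as in the method of spectral mappings \cite{fy} and in Bennewitz' proof of the Borg--Marchenko theorem \cite{ben01}.

Section~\ref{sec:2} contains two standard lemmas, with proofs, and two examples. The main theorem is proved in Section~\ref{sec:zero}. Section~\ref{sec:alpha}, which is not needed for it, proves the companion result \cite[Theorems~3.5 and~3.8]{ekt} on regularly varying asymptotics, again without inverse spectral theory.

\section{First order systems}\label{sec:2}

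\subsection{Preliminaries}\label{sec:pre}

Our setting is that of \cite{ekt}. The coefficients $H$ and $Q$ in \eqref{eq:sys} are real, symmetric and locally integrable on $[0,L)$, with $H\ge0$ and $H\ne0$ almost everywhere. Let $U(z,x)$ be the matrix solution with $U(z,0)=I_2$. We assume the limit point case at $L$: for nonreal $z$, the solutions with $\int_0^LY^*HY\,dx<\infty$ are precisely the multiples of $U(z,\cdot\,)(1,m(z))^\top$. This defines the Weyl function $m$, which is holomorphic and satisfies $m(\bar z)=\overline{m(z)}$. We put
\[
M(x)=\int_0^xH(t)\,dt,\qquad \eta(x)=\tr M(x),\qquad q(x)=\int_0^x\|Q(t)\|\,dt.
\]

Equation \eqref{eq:sys} reads $Y'=GY$ with the traceless matrix $G=-J(zH-Q)$, so $\det U=1$. The $n$-th term of the Picard series for $U(z,x)$ is bounded by $g^n/n!$, where $g=|z|\eta(x)+q(x)$. Hence $U$ is entire in $z$ and
\be\label{eq:picard}
\|U(z,x)\|\le\E^{g},\qquad \|U(z,x)-I_2+zJM(x)\|\le q(x)+\E^g-1-g.
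\ee

For $u\in\C^2$ we write
\be\label{eq:form}
[u]=\im(u_2\bar u_1),\qquad u^\pm=u_2\pm\I u_1,\qquad\text{so that}\quad |u^\pm|^2=|u|^2\pm2[u].
\ee
Differentiating $Y^*JY=-2\I[Y]$ along a solution gives Lagrange's identity
\be\label{eq:lagr}
[Y(x)]=[Y(0)]-\im z\int_0^xY^*HY\,dt.
\ee
The first lemma says that $m(z)$ is the point common to all Weyl disks.

\begin{lemma}\label{lem:weyl}
Let $z\in\C_+$ and $e\in\C^2$. Then $[U(z,x)e]\ge0$ for all $x\in[0,L)$ if and only if $e$ is a multiple of $(1,m(z))^\top$.
\end{lemma}

\begin{proof}
If the inequality holds for all $x$, then $Y=U(z,\cdot\,)e$ has $\int_0^LY^*HY\,dx<\infty$ by \eqref{eq:lagr}, so $e$ is such a multiple. For the converse it now suffices to find one unit vector that satisfies the inequality for all $x$. The unit vectors satisfying it at a given $x$ form a nonempty compact set. These sets decrease with $x$ by \eqref{eq:lagr}, so they have a common point.
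\end{proof}

\begin{lemma}\label{lem:stab}
Let $V'=GV$ and $\ti V'=\ti G\ti V$ on $[0,x]$, with integrable coefficients and $V(0)=\ti V(0)=I_2$. Set $D(t)=\int_0^t(G-\ti G)$ and $g=\int_0^x(\|G\|+\|\ti G\|)$. Then
\[
\|V(x)-\ti V(x)\|\le(1+g)\,\E^g\max_{0\le t\le x}\|D(t)\|.
\]
\end{lemma}

\begin{proof}
The function $t\mapsto\ti V(x)\ti V(t)^{-1}(I_2-D(t))V(t)$ has the derivative $\ti V(x)\ti V(t)^{-1}(\ti GD-DG)V(t)$. Integrate over $[0,x]$ and use $\|\ti V(x)\ti V(t)^{-1}\|\,\|V(t)\|\le\E^g$.
\end{proof}

\subsection{Examples}

In both examples $Q=0$, $L=\infty$ and $z\in\C_+$. Only the first is needed for the main theorem.

\begin{example}\label{ex:const}
Given $\zeta_0\in\C_+\cup\R$, consider the constant Hamiltonian
\be\label{eq:H0}
H_0=\begin{pmatrix}a_0&b_0\\b_0&c_0\end{pmatrix}=\frac{1}{1+|\zeta_0|^2}\begin{pmatrix}|\zeta_0|^2&-\re\zeta_0\\-\re\zeta_0&1\end{pmatrix}.
\ee
Every real matrix $H_0\ge0$ with trace one and $c_0>0$ is of this form, with $\zeta_0=(\I h_0-b_0)/c_0$ and $h_0=\sqrt{\det H_0}$. If $JY'=zH_0Y$ and $w=Y_2-\zeta_0Y_1$, then
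\[
w'=-\I zh_0w,\qquad Y^*H_0Y=\frac{c_0}{2}\big(|w|^2+|Y_2-\bar\zeta_0Y_1|^2\big).
\]
In particular, $|w|$ is nondecreasing. Thus $\int_0^\infty Y^*H_0Y\,dx<\infty$ forces $w(0)=0$.
\end{example}

\begin{example}\label{ex:power}
For $\alpha>0$ let $H_\alpha=M_\alpha'$, where $M_\alpha(x)=\operatorname{diag}(x^{1+\alpha},x)$, and let $U_\alpha$ be the corresponding matrix solution. This model is classical (see \cite{ben89,kas} and \cite[Section~2.2]{ekt}). Put
\[
\nu=\frac1{2+\alpha},\qquad\gamma=\frac{\alpha}{2+\alpha},\qquad k=2\sqrt{\nu(1-\nu)}.
\]
The system reduces to $Y_2=Y_1'/z$ and $-Y_1''=z^2(1+\alpha)x^\alpha Y_1$. It is solved by $Y_1=\sqrt x\,K_\nu(-\I kzx^{1+\alpha/2})$, and by the same expression with $I_\nu$ in place of $K_\nu$. The first solution decays exponentially and the second grows. The expansions of $K_\nu$ at $0$ and at $\infty$ \cite[\S\S10.25, 10.27, 10.40]{dlmf} give the Weyl function
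\be\label{eq:malpha}
m_\alpha(z)=\I d_\nu(-\I z)^{-\gamma},\qquad d_\nu=\frac{(1-\nu)^\nu\,\Gamma(1-\nu)}{\nu^{1-\nu}\,\Gamma(\nu)},
\ee
and, for each $y\ge0$, the decay rate
\be\label{eq:rate}
\lim_{r\to\infty}\frac1r\log\big|U_\alpha(\I r,y)(1,m_\alpha(\I r))^\top\big|=-ky^{1+\alpha/2}.
\ee
\end{example}

\section{Spectral asymptotics}

\subsection{The case \texorpdfstring{$\alpha=0$}{alpha=0}}\label{sec:zero}

Any limit of $M(x)/\eta(x)$ is a real nonnegative matrix with trace one. In view of Example~\ref{ex:const}, the following theorem therefore contains Theorem~3.1, Corollary~3.2 and Theorem~3.14 of \cite{ekt}.

\begin{theorem}\label{th:main}
Let $H$, $Q$ and $m$ be as in Section~\ref{sec:pre}, let $\zeta_0\in\C_+\cup\R$, and define $H_0$ by \eqref{eq:H0}. The following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=*, widest=ii]
\item $M(x)/\eta(x)\to H_0$ as $x\to0$.
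\item $m(z)\to\zeta_0$ as $z\to\infty$ in every closed sector in $\C_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $z_n\to\infty$ in a closed sector, and let $e_n$ be the unit vector in the direction of $(1,m(z_n))^\top$. Passing to a subsequence, we may assume that $z_n/|z_n|\to\mu\in\C_+$ and $e_n\to e$. It suffices to show that $e_2=\zeta_0e_1$.

Fix $t>0$ and define $x_n\to0$, for large $n$, by $|z_n|\eta(x_n)=t$. Apply Lemma~\ref{lem:stab} on $[0,x_n]$ with $G=-J(z_nH-Q)$ and $\ti G=-z_n\eta'JH_0$. Here $g\le2t+q(x_n)$, and $\max\|D\|\to0$ by (i). Consequently
\[
U(z_n,x_n)e_n\to Y(t):=\E^{-t\mu JH_0}e.
\]
By Lemma~\ref{lem:weyl}, $[Y(t)]\ge0$ for every $t>0$. So $\int_0^\infty Y^*H_0Y\,dt<\infty$ by \eqref{eq:lagr}, and Example~\ref{ex:const} gives $e_2=\zeta_0e_1$.

(ii) $\Rightarrow$ (i). The matrices $M(x)/\eta(x)$ are bounded. Suppose that they converge to $H_*$ along a sequence $x_n\to0$; we must show that $H_*=H_0$. Put
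\[
v=\begin{pmatrix}1\\\zeta_0\end{pmatrix},\qquad U_n(\mu)=U\Big(\frac{\mu}{\eta(x_n)},x_n\Big),\quad\mu\in\C.
\]
By \eqref{eq:picard} and Montel's theorem, a subsequence of $U_nv$ converges locally uniformly to an entire function $Y$, and
\be\label{eq:taylor}
Y(\mu)=v-\mu JH_*v+O(\mu^2),\qquad\mu\to0.
\ee

We claim that $[Y(\mu)]\ge0$ for all $\mu\in\C$. If $\im\mu\le0$, then \eqref{eq:lagr} gives $[U_n(\mu)v]\ge[v]=\im\zeta_0\ge0$. If $\im\mu>0$, then $m(\mu/\eta(x_n))\to\zeta_0$ by (ii), while $U_n(\mu)$ stays bounded. Thus $Y(\mu)$ is also the limit of $U_n(\mu)(1,m(\mu/\eta(x_n)))^\top$, and the claim follows from Lemma~\ref{lem:weyl}.

By \eqref{eq:form}, the claim says that $|Y^-|\le|Y^+|$ on $\C$. Since $Y^+(0)=\zeta_0+\I\neq0$, the quotient $Y^-/Y^+$ extends to a bounded entire function, which is constant by Liouville's theorem. So $Y(\mu)$ is always a multiple of $v$, that is, $(Jv)^\top Y(\mu)=0$. Inserting \eqref{eq:taylor}, we find
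\[
v^\top H_*v=0.
\]
Write $H_*=\bigl(\begin{smallmatrix}a_*&b_*\\b_*&c_*\end{smallmatrix}\bigr)$. The real polynomial $a_*+2b_*\lambda+c_*\lambda^2$ is nonnegative on $\R$ and vanishes at $\zeta_0$, so it equals $c_*(\lambda-\zeta_0)(\lambda-\bar\zeta_0)$. Together with $a_*+c_*=1$, this gives $H_*=H_0$.
\end{proof}

\subsection{The case \texorpdfstring{$\alpha\neq0$}{alpha<>0}}\label{sec:alpha}

From now on $Q=0$, and we use the notation of Example~\ref{ex:power}. The function $m_\alpha$ does not continue to an entire function, but it keeps a positive imaginary part in a sector larger than $\C_+$. This is enough for a Liouville argument.

Call a matrix function $W$ \emph{admissible} if it is a locally uniform limit on $\C$ of functions $U_n(\,\cdot\,,x_n)$, where the $U_n$ are the matrix solutions of systems \eqref{eq:sys} with $Q=0$, and if
\be\label{eq:adm}
[W(z)(1,m_\alpha(z))^\top]\ge0,\qquad z\in\C_+.
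\ee
Such a $W$ is entire and real on $\R$, with $\det W=1$ and $W(0)=I_2$. By \eqref{eq:lagr},
\be\label{eq:mono}
[W(z)u]\le[u]\ \text{ if }\im z\ge0,\qquad[W(z)u]\ge[u]\ \text{ if }\im z\le0.
\ee
Each $U_\alpha(\,\cdot\,,y)$ is admissible by Lemma~\ref{lem:weyl}. There are no other examples.

\begin{lemma}\label{lem:rigid}
If $W$ is admissible, then $W=U_\alpha(\,\cdot\,,y)$ for some $y\ge0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Continuation.} Let $\kappa=\max(\gamma,\frac12)<1$. The map $z\mapsto(-\I z)^\kappa$ sends the sector $S=\{z\neq0:|\arg(-\I z)|<\pi/(2\kappa)\}$ conformally onto the right half-plane. Formula \eqref{eq:malpha} continues $m_\alpha$ to a function $p$ on $S$ with $\im p>0$. Put
\[
v=\frac1{p+\I}\begin{pmatrix}1\\p\end{pmatrix},\qquad\Psi=Wv,\qquad\Phi=W\begin{pmatrix}1\\-\I\end{pmatrix}.
\]
Then $v^+=1$, $0<4[v]\le1$ and $\det(\Phi,\Psi)=1$.

We have $[\Psi]\ge0$ on all of $S$: by \eqref{eq:adm} in $\C_+$, and since $[\Psi]\ge[v]>0$ elsewhere. Hence $|\Psi^+|\ge|\Psi|>0$, and $s=\Psi^-/\Psi^+$ is holomorphic in $S$ with $|s|\le1$. The inequality is strict at real points, and therefore everywhere. By the Schwarz--Pick lemma, $1-|s|^2\gtrsim\re w/|w+1|^2$, where $w=(-\I z)^\kappa$. Thus
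\be\label{eq:delta}
\delta(z):=1-|s(z)|^2\gtrsim|z|^{-\kappa},\qquad\im z\ge0,\ |z|\ge1.
\ee
Moreover, \eqref{eq:form} and \eqref{eq:mono} give
\be\label{eq:psi}
\delta\,|\Psi^+|^2=4[\Psi]\le4[v]\ \text{ if }\im z\ge0,\qquad\text{with equality on }\R\setminus\{0\}.
\ee

\emph{Step 2: The rate of decay.} With $\Psi^+(0)=1$, the function $\Psi^+$ is continuous and free of zeros in the closed upper half-plane. By \eqref{eq:delta} and \eqref{eq:psi} it is $O(|z+\I|)$ there, and $|\Psi^+(\lambda)|^2\ge4[v(\lambda)]\gtrsim|\lambda|^{-\gamma}$ for real $\lambda$ with $|\lambda|\ge1$. So for a large constant $N$, the harmonic function
\[
\ell(z)=\log\big|N(z+\I)/\Psi^+(z)\big|
\]
is nonnegative in $\C_+$, and $\ell(\lambda)\le2\log|\lambda+\I|+O(1)$ on $\R$. By the Herglotz representation, $\ell(z)$ is the sum of a term $\tau\im z$ with $\tau\ge0$ and the Poisson integral of $\ell|_\R$. The latter lies between $0$ and $2\log|z+\I|+O(1)$. Therefore
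\be\label{eq:tau}
|z+\I|^{-1}\lesssim|\Psi^+(z)|\,\E^{\tau\im z}\lesssim|z+\I|,\qquad\im z\ge0.
\ee
For $U_\alpha(\,\cdot\,,y)$ in place of $W$, the number $\tau$ equals $ky^{1+\alpha/2}$ by \eqref{eq:rate}. We can thus choose $y\ge0$ such that $\ti W=U_\alpha(\,\cdot\,,y)$ has the same $\tau$ as $W$. Quantities belonging to $\ti W$ will carry a tilde.

\emph{Step 3: Comparison.} Let $\im z\ge0$ and $|z|\ge1$. Then $[\Phi]<0$ by \eqref{eq:mono}, so $|\Phi^+|\le|\Phi|\le|\Phi^-|$. From $\det(\Phi,\Psi)=1$ we get
\[
2=|\Phi^+\Psi^--\Phi^-\Psi^+|\ge|\Phi^-|\,|\Psi^+|\,(1-|s|)\ge\tfrac12\delta\,|\Phi|\,|\Psi^+|.
\]
Hence the entire function $P=W\ti W^{-1}=(\Phi,\Psi)(\ti\Phi,\ti\Psi)^{-1}$ satisfies
\be\label{eq:P}
\|P\|\le|\Phi|\,|\ti\Psi|+|\Psi|\,|\ti\Phi|\le\frac4\delta\,\frac{|\ti\Psi^+|}{|\Psi^+|}+\frac4{\ti\delta}\,\frac{|\Psi^+|}{|\ti\Psi^+|}.
\ee
By \eqref{eq:delta} and \eqref{eq:tau}, the right-hand side is $O(|z|^{\kappa+2})$. Since $P(\bar z)=\overline{P(z)}$, it follows that $P$ is a polynomial. On the real axis, \eqref{eq:psi} shows that the right-hand side of \eqref{eq:P} equals $8(\delta\ti\delta)^{-1/2}$, which is $O(|z|^\kappa)$. As $\kappa<1$, the polynomial is constant, and $P=P(0)=I_2$.
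\end{proof}

Write $M=\bigl(\begin{smallmatrix}A&B\\B&C\end{smallmatrix}\bigr)$. Recall that a positive measurable function $\varphi$ belongs to $RV_\beta(0)$ if $\varphi(tx)/\varphi(x)\to t^\beta$ as $x\to0$ for all $t>0$. The class $RV_\beta(\infty)$ is defined in the same way. The next result is \cite[Theorem~3.5]{ekt}, except that no regularity of $f$ is assumed in (ii).

\begin{theorem}\label{th:rv}
Let $L=\infty$, $Q=0$, $\tr H=1$ and $\alpha>0$. The following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=*, widest=ii]
\item $A\in RV_{1+\alpha}(0)$ and $B(x)=o(\sqrt{xA(x)})$ as $x\to0$.
\item There is a positive function $f$ such that $f(r)m(r\mu)\to m_\alpha(\mu)$ as $r\to\infty$, locally uniformly for nonreal $\mu$.
\end{enumerate}
When they hold, $f$ is unique up to asymptotic equivalence and can be taken strictly increasing and in $RV_\gamma(\infty)$. Another valid choice is $f(r)=rF(r)$, where $F(r)$ is the solution of $r^2FA(F)=1$.
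\end{theorem}

\begin{proof}
By symmetry we only consider $\mu\in\C_+$. Given a positive function $f$, abbreviate $f=f(r)$ and $F=f/r$, and put
\[
\hat M_r(t)=\begin{pmatrix}\hat A_r(t)&\hat B_r(t)\\\hat B_r(t)&\hat C_r(t)\end{pmatrix}=r\begin{pmatrix}fA(Ft)&B(Ft)\\B(Ft)&C(Ft)/f\end{pmatrix}.
\]
If $Y$ solves \eqref{eq:sys} with $z=r\mu$, then $(Y_1(Ft),fY_2(Ft))^\top$ solves the system with Hamiltonian $\hat M_r'$ and spectral parameter $\mu$. The Weyl function of this system is therefore $\hat m_r(\mu)=f(r)m(r\mu)$. We denote its matrix solution by $\hat U_r$. The normalization $\tr H=1$ becomes
\be\label{eq:trace}
\hat C_r(t)+f^{-2}\hat A_r(t)=t.
\ee
Both implications pass through the relation
\be\label{eq:conv}
\hat M_r(t)\to M_\alpha(t)\quad\text{as }r\to\infty,\quad\text{for every }t>0.
\ee

(i) $\Rightarrow$ (ii). Define $F$ by $r^2FA(F)=1$ and let $f=rF$. Then $F\to0$. Also $f^{-2}=A(F)/F\to0$, because $A$ has index larger than one \cite[Proposition~1.5.1]{bgt}. Now (i) gives
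\[
\hat A_r(t)=\frac{A(Ft)}{A(F)}\to t^{1+\alpha},\qquad\hat B_r(t)^2=t\hat A_r(t)\,\frac{B(Ft)^2}{Ft\,A(Ft)}\to0,
\]
and $\hat C_r(t)\to t$ by \eqref{eq:trace}. This is \eqref{eq:conv}. The convergence is locally uniform in $t$, since $\hat M_r$ is nondecreasing and $M_\alpha$ is continuous.

Let $r_n\to\infty$ and $\mu_n\to\mu\in\C_+$. By Lemma~\ref{lem:stab}, $\hat U_{r_n}(\mu_n,t)\to U_\alpha(\mu,t)$ for every $t$. By Lemma~\ref{lem:weyl}, each limit point $e$ of the unit vectors in the directions $(1,\hat m_{r_n}(\mu_n))^\top$ satisfies $[U_\alpha(\mu,t)e]\ge0$ for all $t$. By the same lemma, $e$ is a multiple of $(1,m_\alpha(\mu))^\top$. Hence $\hat m_{r_n}(\mu_n)\to m_\alpha(\mu)$, which proves (ii).

(ii) $\Rightarrow$ (i). Taking $\mu=\I$ shows that $f(r)\sim d_\nu/\im m(\I r)$, so we may assume equality for large $r$. The derivatives of $\hat m_r$ at $\mu=\I$ converge as well, and this gives $rf'(r)/f(r)\to\gamma\in(0,1)$. Thus $f\in RV_\gamma(\infty)$, $f$ tends to infinity, and $F$ tends continuously to zero. After a change on a bounded interval, $f$ is strictly increasing.

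Fix $t>0$ and define $t_r$ by $\tr\hat M_r(t_r)=\tr M_\alpha(t)$. By \eqref{eq:picard}, the functions $\hat U_r(\,\cdot\,,t_r)$ form a normal family. Every limit along a sequence $r\to\infty$ is admissible, by (ii) and Lemma~\ref{lem:weyl}. By Lemma~\ref{lem:rigid}, it equals $U_\alpha(\,\cdot\,,y)$ for some $y$. Differentiating at $\mu=0$, we get $\hat M_r(t_r)\to M_\alpha(y)$ along the sequence, and taking traces gives $y=t$. Hence $\hat M_r(t_r)\to M_\alpha(t)$ as $r\to\infty$, and then $t_r\to t$ by \eqref{eq:trace}. Since this holds for every $t$ and $\hat M_r$ is nondecreasing, \eqref{eq:conv} follows.

Finally, every small $x>0$ is of the form $F(r)$, with $r\to\infty$ as $x\to0$. Therefore
\[
\frac{A(tx)}{A(x)}=\frac{\hat A_r(t)}{\hat A_r(1)}\to t^{1+\alpha},\qquad\frac{B(x)^2}{xA(x)}=\frac{\hat B_r(1)^2}{\hat A_r(1)}\to0,
\]
which is (i). The assertions about $f$ were obtained along the way.
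\end{proof}

\begin{remark}
Replacing $H$ with $-JHJ$ turns $(A,B,C)$ into $(C,-B,A)$ and $m$ into $-1/m$. Theorem~\ref{th:rv} therefore also covers the negative indices of \cite[Theorem~3.8]{ekt}, with the model function $m_{-\alpha}=-1/m_\alpha$. We do not revisit the rapidly varying case \cite[Theorem~3.11]{ekt}. It only passes from $H$ to $m$ and so does not need the uniqueness theorem.
\end{remark}

\end{document}
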